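\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lagrangian moduli in strict nearly K\"ahler 6-manifolds]{Lagrangian moduli spaces in strict nearly K\"ahler 6-manifolds: a short proof of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

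\begin{abstract}
By a theorem of L\^e and Schwachh\"ofer, the closed Lagrangian submanifolds of a strict nearly K\"ahler 6-manifold which are $C^1$-close to a given one are parametrized by the zeros of a real analytic map on the finite dimensional space of infinitesimal deformations. We give a short proof. Applying the adjoint of the linearization to the Lagrangian equations, we obtain one unobstructed equation of Laplace type, which the ordinary inverse function theorem solves. The obstruction map is the restriction of the fundamental 2-form to the solutions. A single $L^2$-estimate shows that this model captures all $C^1$-small deformations and all formal ones. Neither power series estimates nor the analyticity of the submanifold are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The following weakening of the K\"ahler condition is due to Gray \cite{Gray1970,Gray1976}. We write $\nabla$ for the Levi-Civita connection of an almost Hermitian manifold $(M^{2n},J,g)$, and $\om=g(J\cdot,\cdot)$ for its fundamental 2-form.

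\begin{definition}
The manifold $(M^{2n},J,g)$ is \emph{nearly K\"ahler} if $(\nabla_XJ)Y$ is skew-symmetric in $X$ and $Y$, and \emph{strict} if in addition $X\mapsto\nabla_XJ$ is injective. A \emph{Lagrangian submanifold} is an $n$-dimensional submanifold on which $\om$ vanishes.
\end{definition}

In a strict nearly K\"ahler 6-manifold $\om$ is not closed, and Lagrangian submanifolds behave much like the special Lagrangian submanifolds whose deformations were studied by McLean \cite{McLean1998}. The infinitesimal deformations of a closed Lagrangian submanifold $L$ form a finite dimensional eigenspace $T_L$ of the operator $*d$ on 1-forms; see Sch\"afer and Smoczyk \cite[\S 8]{SS2010}, and Lotay \cite{Lotay2012} for $M=S^6$. L\^e and Schwachh\"ofer proved that, in the $C^1$-topology, the moduli space near $L$ is the zero set of a real analytic map $\tau:U\subset T_L\to T_L$. They deduced that smooth and formal obstructions coincide \cite[Theorem 4.10, Corollary 4.13]{LS}. Models of the same kind for calibrated submanifolds appear in \cite{Kawai} and \cite{FLSV}.

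In this paper we reprove these two results (Theorem \ref{thm:moduli}, Corollary \ref{cor:formal}). Describe the submanifolds near $L$ by 1-forms $u$, write the conditions that $\om$ and $d\om$ vanish on them as $S(u)=0$, and let $B$ be the linearization of $S$. As in the method of least squares, we replace this overdetermined system by
\begin{equation}\label{eq:normal}
B^*S(u)=0 .
\end{equation}
The proof consists of three observations about this equation.
\begin{enumerate}
\item It forces $S(u)$ to lie in $T_L$ (Proposition \ref{prop:normal}).
\item It has a smooth family of solutions $u_\alpha$, depending analytically on $\alpha\in T_L$ (Lemma \ref{lem:family}). Hence $\tau(\alpha)$ can be taken to be $S(u_\alpha)$ itself.
\item It says that $S(u_\alpha)$ is orthogonal to the image of $B$. By Pythagoras' theorem, every $C^1$-small zero of $S$ is then one of the $u_\alpha$ (Lemma \ref{lem:estimate}).
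\end{enumerate}

Like the proof in \cite{LS}, this is a Lyapunov--Schmidt reduction. From that paper we keep the use of the DeTurck--Kazdan theorem, the idea of adjoining $d\om$ to $\om$, and the use of Artin's theorem for the corollary. Its technical core, the expansion of the deformation operator into power series converging in Sobolev spaces, is not needed; Remark \ref{rem:compare} gives a comparison. The devices that replace it are classical. Passing to a second order equation, and adding a Laplacian in the parameters to obtain smoothness of a family, go back to Kodaira--Nirenberg--Spencer and Kuranishi \cite{KNS1958,Kuranishi1965}. The adjoint of the linearization is applied, in order to prove regularity of solutions, for instance by Moriyama \cite{Moriyama}. Adding the projection onto the kernel and complexifying is the form of the reduction used by Simon \cite[Chapter 3]{Simon1996}. Our contribution is to notice that, for the equation \eqref{eq:normal}, these devices and one estimate give the whole theorem. No result of \cite{LS} is assumed.

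Section \ref{sec:nk} contains what we need about the ambient manifold. In Section \ref{sec:def} we set up the equation \eqref{eq:normal}, and in Section \ref{sec:moduli} we prove the theorem and its corollary. The textbook facts from analysis that we use are stated in the Appendix.

\section{Geometry of strict nearly K\"ahler 6-manifolds}\label{sec:nk}

In this section we recall the structure equations and deduce that $g$ and $\om$ are real analytic (Proposition \ref{prop:analytic}).

From now on $(M,J,g)$ is a connected strict nearly K\"ahler 6-manifold. The metric $g$ is Einstein \cite{Gray1976}. After multiplying $g$ by a constant, which does not affect the Lagrangian submanifolds, there is a $(3,0)$-form $\Psi$ with $|\Psi(e_1,e_2,e_3)|=1$ on unitary frames such that
\begin{equation}\label{eq:structure}
d\om=3\Re\Psi,\qquad d\Im\Psi=-2\,\om\wedge\om ;
\end{equation}
see \cite[\S 4]{CS2002}, \cite[\S 2]{Foscolo2017}. As for every $SU(3)$-structure, we have $*\om=\frac12\om\wedge\om$, $*\Re\Psi=\Im\Psi$ and $\om\wedge\Psi=0$.

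\begin{proposition}[cf.\ {\cite[Proposition 2.7]{LS}}]\label{prop:analytic}
The tensors $g$ and $\om$, and hence $\Re\Psi$, are real analytic in a suitable real analytic atlas of $M$.
\end{proposition}

\begin{proof}
The harmonic coordinates of an Einstein metric form an analytic atlas in which the metric is analytic \cite{DK1981}. By \eqref{eq:structure}, $d{*\om}=\om\wedge d\om=0$, so that
\[
\Delta\om=-{*d}{*d\om}=-3\,{*d}\Im\Psi=12\,\om .
\]
This is a linear elliptic system with analytic coefficients. Hence $\om$ is analytic by Proposition \ref{prop:reg}.
\end{proof}

\section{The equation for Lagrangian deformations}\label{sec:def}

In this section we define the operator $S$, extend it to complex valued forms (Lemma \ref{lem:hol}) and linearize it (Lemma \ref{lem:lin}). We then interpret the equation \eqref{eq:normal} (Proposition \ref{prop:normal}).

Fix a smooth closed Lagrangian submanifold $L\subset M$. The symbols $*$, $d^*$, $\Delta$ and $\nabla$ now refer to the induced metric of $L$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the $L^2$-product and its norm, and put $\|u\|_1:=\|(u,\nabla u)\|$ and $\|u\|_{C^1}:=\sup|(u,\nabla u)|$. Forms are real unless stated otherwise.

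An orthonormal frame of $L$ is a unitary frame of $M$, and $\Re\Psi|_L=\frac13d\om|_L=0$. So we can orient $L$ by requiring
\begin{equation}\label{eq:orient}
\Psi|_L=-i\,\mathrm{vol}_L .
\end{equation}

\subsection{The deformation operator}

A 1-form $u$ on $L$ determines the normal field $V_u:=-Ju^\sharp$ and, if it is small, the embedding $f_u:=\exp\circ V_u:L\to M$. By the tubular neighborhood theorem, $u\mapsto f_u(L)$ identifies the $C^1$-small 1-forms with the closed submanifolds $C^1$-close to $L$, and it identifies the two $C^1$-topologies. We define a 1-form $F(u)$ and a function $G(u)$ by
\[
F(u):=*f_u^*\om,\qquad G(u):=*f_u^*\Re\Psi,\qquad S(u):=(F(u),G(u)).
\]
Since $d^*=-{*d*}$ on 1-forms, \eqref{eq:structure} gives
\begin{equation}\label{eq:bianchi}
d^*F(u)=-3\,G(u).
\end{equation}
If $u$ is only $C^1$, this holds in the sense of distributions, as one sees by approximating $u$ in $C^1$ by smooth forms. Hence, for $u$ of class $C^1$,
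\begin{equation}\label{eq:lagr}
f_u(L)\text{ is Lagrangian}\iff F(u)=0\iff S(u)=0 .
\end{equation}

\begin{lemma}\label{lem:hol}
There are $r>0$ and a smooth fiber preserving map $s$ such that $S(u)=s(u,\nabla u)$ whenever $\|u\|_{C^1}<r$. The map $s$ extends smoothly to complex arguments of norm less than $r$, and the extension is holomorphic on each fiber and commutes with conjugation.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:analytic}, the forms $\exp^*\om$ and $\exp^*\Re\Psi$ are analytic near the zero section of $TM$. In smooth coordinates on $L$ and analytic coordinates on $M$, the map $V_u:L\to TM$ reads $x\mapsto(y(x),\Lambda(x)u(x))$, where $y$ and the matrix $\Lambda$ are smooth. So each component of $S(u)(x)$ is a finite sum of terms
\[
h\big(y(x),\Lambda(x)u(x)\big)\cdot P_x\big(u(x),\nabla u(x)\big),
\]
with $h$ real analytic and $P_x$ a polynomial whose coefficients are smooth in $x$. Expanding $h$ at $(y(x_0),0)$, we see that this expression makes sense for $x$ near $x_0$ and small complex values of $(u,\nabla u)$. These local extensions agree on overlaps by the identity theorem on each fiber, and finitely many of them cover $L$.
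\end{proof}

\subsection{The linearization and its adjoint}

Let $A:=*d-3$, acting on 1-forms, and let
\[
T_L:=\{\alpha\in\Om^1(L)\mid A\alpha=0\}.
\]
The operator $A$ is formally self-adjoint, and $d^*A=-3d^*$. The next lemma shows that $T_L$ is the space of infinitesimal Lagrangian deformations.

\begin{lemma}[cf.\ {\cite[\S 8]{SS2010}, \cite[Proposition 4.2]{LS}}]\label{lem:lin}
The linearization of $S$ at $0$ is $Bu:=(Au,d^*u)$.
\end{lemma}

\begin{proof}
On $L$ we have $V_u\rfloor\om=u$. Since $\Psi$ is complex linear, \eqref{eq:orient} gives $V_u\rfloor\Psi=-i\,u^\sharp\rfloor\Psi=-{*u}$ on $L$. By Cartan's formula,
\[
\frac{d}{dt}\Big|_{t=0}f_{tu}^*\om=d(V_u\rfloor\om)+3\,V_u\rfloor\Re\Psi=du-3\,{*u}.
\]
So $F$ has linearization $A$. By \eqref{eq:bianchi}, $G$ has linearization $-\frac13d^*A=d^*$.
\end{proof}

As $S(0)=0$, we can therefore write
\begin{equation}\label{eq:Q}
S(u)=Bu+Q(u),\qquad Q(u)=q(u,\nabla u),
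\end{equation}
where the smooth map $q$ and its fiber derivative vanish on the zero section. The formal adjoint of $B$ is $B^*(\eta,h)=A\eta+dh$, and
\begin{equation}\label{eq:laplace}
B^*B=A^2+dd^*=\Delta-6\,{*d}+9 .
\end{equation}
Thus Proposition \ref{prop:linear} applies to $B$. Since $d^*A=-3d^*$, we have $\ker B=T_L$, so $T_L$ is finite dimensional. Let $\pi$ be the $L^2$-orthogonal projection onto $T_L$. Then $\pi B^*=0$.

\begin{proposition}\label{prop:normal}
If a smooth 1-form $u$ with $\|u\|_{C^1}<r$ satisfies $B^*S(u)=0$, then $G(u)=0$ and $F(u)\in T_L$.
\end{proposition}

\begin{proof}
The equation reads $AF(u)+dG(u)=0$. Applying $d^*$ and using \eqref{eq:bianchi}, we get $(9+\Delta)G(u)=0$. Since $\Delta\ge0$, it follows that $G(u)=0$, and then $AF(u)=0$.
\end{proof}

\section{Analyticity of the moduli space and formal deformations}\label{sec:moduli}

In this section we solve \eqref{eq:normal} (Lemma \ref{lem:family}) and compare an arbitrary $C^1$-small form with the solutions (Lemma \ref{lem:estimate}). Theorem \ref{thm:moduli} and Corollary \ref{cor:formal} both follow from this comparison.

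\subsection{The local model}

\begin{theorem}[{\cite[Theorem 4.10]{LS}}]\label{thm:moduli}
Let $L$ be a closed Lagrangian submanifold of a strict nearly K\"ahler 6-manifold $M$. On some open neighborhood $U$ of $0$ in the finite dimensional space $T_L$ there exist a real analytic map $\tau:U\to T_L$ and a $C^\infty$-family of embeddings $\Phi:L\times U\to M$, with images $L_\alpha:=\Phi(L\times\{\alpha\})$, such that the following hold.
\begin{enumerate}
\item $\tau(0)=0$, $\p\tau|_0=0$ and $L_0=L$.
\item Among the closed $C^1$-submanifolds sufficiently $C^1$-close to $L$, the Lagrangian ones are exactly those of the form $L_\alpha$ with $\tau(\alpha)=0$.
\item The map $\alpha\mapsto L_\alpha$ is a homeomorphism from $\tau^{-1}(0)$ onto a neighborhood of $L$ in the moduli space of closed Lagrangian submanifolds with the $C^1$-topology.
\end{enumerate}
Thus this moduli space is locally a finite dimensional real analytic variety.
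\end{theorem}

The proof rests on two lemmas. Fix $\gamma\in(0,1)$, and extend $B$, $B^*$ and $\pi$ complex linearly. We call a map between open subsets of complex Banach spaces \emph{holomorphic} if it is smooth and its differentials are complex linear. By Lemma \ref{lem:hol} and Proposition \ref{prop:comp}, $S(u)=s(u,\nabla u)$ defines a holomorphic map from a neighborhood of $0$ in the complex 1-forms of class $C^{2,\gamma}$ to the complex sections of class $C^{1,\gamma}$.

\begin{lemma}\label{lem:family}
There are a ball $U_\C\subset T_L\otimes\C$ centered at $0$ and a holomorphic map $U_\C\to C^{2,\gamma}$, $\alpha\mapsto u_\alpha=\alpha+O(\|\alpha\|^2)$, such that
\[
B^*S(u_\alpha)=0,\qquad\pi u_\alpha=\alpha .
\]
The form $u_\alpha$ is real for real $\alpha$, and $u_\alpha(x)$ is $C^\infty$ in $(x,\alpha)\in L\times U_\C$.
\end{lemma}

\begin{proof}
The map $E(u):=B^*S(u)+\pi u$ is holomorphic near $0$ from $C^{2,\gamma}$ to $C^{0,\gamma}$. Its differential at $0$ is $B^*B+\pi$, which is an isomorphism by Proposition \ref{prop:linear} and is the identity on $T_L\otimes\C$. By the inverse function theorem $E$ has a smooth local inverse. This inverse is holomorphic, because the inverse of a complex linear map is complex linear, and it commutes with conjugation near $0$, because $E$ does. Put $u_\alpha:=E^{-1}(\alpha)$. Applying $\pi$ to $E(u_\alpha)=\alpha$ gives $\pi u_\alpha=\alpha$, and hence $B^*S(u_\alpha)=0$.

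It remains to prove smoothness. Since $\alpha\mapsto u_\alpha$ is smooth into $C^{2,\gamma}$, the section $\hat u(x,\alpha):=u_\alpha(x)$ is locally $C^{2,\gamma}$ on $L\times U_\C$. Being holomorphic in $\alpha$, it is annihilated by the nonnegative Euclidean Laplacian $\Delta'$ of $U_\C$. Thus
\[
(\Delta'+B^*B)\hat u+B^*Q(\hat u)=0\qquad\text{on }L\times U_\C .
\]
By \eqref{eq:laplace}, $\Delta'+B^*B$ has the principal symbol of the Laplacian of $L\times U_\C$. By \eqref{eq:Q}, in coordinates on $L$,
\[
B^*Q(\hat u)=\sum q^{ij}(x,\hat u,\p_x\hat u)\,\p_{x^i}\p_{x^j}\hat u+q^0(x,\hat u,\p_x\hat u),
\]
with $q^{ij}$, $q^0$ smooth and $q^{ij}(x,0,0)=0$. After shrinking $U_\C$ once, $\hat u$ therefore solves a linear elliptic system whose coefficients and right hand side are smooth functions of $(x,\hat u,\p_x\hat u)$. If $\hat u$ is locally $C^{k+1,\gamma}$ with $k\ge1$, these are locally $C^{k,\gamma}$, so $\hat u$ is locally $C^{k+2,\gamma}$ by Proposition \ref{prop:reg}. By induction $\hat u$ is smooth.
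\end{proof}

We now define
\begin{equation}\label{eq:tau}
U:=U_\C\cap T_L,\qquad\tau(\alpha):=F(u_\alpha),\qquad\Phi(x,\alpha):=f_{u_\alpha}(x).
\end{equation}
By Proposition \ref{prop:normal}, $\tau$ maps $U$ to $T_L$, and $S(u_\alpha)=(\tau(\alpha),0)$ for $\alpha\in U$. Let $c$ be the constant of Proposition \ref{prop:linear}.

\begin{lemma}\label{lem:estimate}
There is $\delta>0$ such that every 1-form $v$ of class $C^1$ with $\|v\|_{C^1}<\delta$ satisfies $\pi v\in U$ and
\[
\|v-u_{\pi v}\|_1\le2c\,\|S(v)\|,\qquad\|\tau(\pi v)\|\le2\,\|S(v)\| .
\]
\end{lemma}

\begin{proof}
Put $\alpha:=\pi v$. For small $\delta$ we have $\alpha\in U$, and both $v$ and $u_\alpha$ are as $C^1$-small as we wish. The form $w:=v-u_\alpha$ satisfies $\pi w=0$, so $\|w\|_1\le c\|Bw\|$. The fiber derivative of $q$ vanishes on the zero section. So for small $\delta$ the mean value inequality, applied at each point of $L$, gives
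\[
\|Q(v)-Q(u_\alpha)\|\le\tfrac1{2c}\|w\|_1\le\tfrac12\|Bw\| .
\]
By \eqref{eq:Q},
\[
Bw+S(u_\alpha)=S(v)-\big(Q(v)-Q(u_\alpha)\big).
\]
The two terms on the left are orthogonal, since $\la Bw,S(u_\alpha)\ra=\la w,B^*S(u_\alpha)\ra=0$. Hence $N:=(\|Bw\|^2+\|\tau(\alpha)\|^2)^{1/2}$ satisfies $N\le\|S(v)\|+\frac12N$. Thus $N\le2\|S(v)\|$, which gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Take $U$, $\tau$ and $\Phi$ from \eqref{eq:tau}. By Lemma \ref{lem:family}, $\Phi$ is smooth. The map $\tau$ is the restriction to $U$ of the holomorphic map $\alpha\mapsto\pi F(u_\alpha)$ from $U_\C$ to $T_L\otimes\C$. These spaces are finite dimensional, so $\tau$ is real analytic.

From $u_\alpha=\alpha+O(\|\alpha\|^2)$ we get $L_0=L$, $\tau(0)=0$ and $\p\tau|_0=A|_{T_L}=0$. This is (1).

If $\tau(\alpha)=0$, then $L_\alpha$ is Lagrangian by \eqref{eq:lagr}. Conversely, let $f_v(L)$ be Lagrangian with $\|v\|_{C^1}<\delta$. Then $S(v)=0$ by \eqref{eq:lagr}, and Lemma \ref{lem:estimate} gives $v=u_{\pi v}$ and $\tau(\pi v)=0$. This is (2).

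Finally, $\alpha\mapsto u_\alpha$ is continuous into $C^1$ and has the continuous left inverse $\pi$. Together with (2), this gives (3).
\end{proof}

\begin{remark}\label{rem:compare}
The following steps of the proof in \cite{LS} have become unnecessary.
\begin{enumerate}
\item There $L$ is first shown to be minimal, and then to be analytic by Morrey's theorem on nonlinear systems. Lemma \ref{lem:hol} needs analyticity only along the fibers, and this holds for any smooth $L$.
\item There the system is made elliptic by introducing an additional unknown function. Equation \eqref{eq:normal} involves $u$ alone.
\item There all the $t$-derivatives of $f_{tu}^*\om$ and $f_{tu}^*d\om$ are bounded in every $C^k$-norm, the resulting series are summed in the Sobolev spaces $L^2_k$, and Douady's inverse function theorem for analytic maps is applied for each $k$. Here the smooth inverse function theorem is applied once, and analyticity comes from the Cauchy--Riemann equations in finitely many variables.
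\item There the $C^1$-topology is reached by inverting the nonlinear operator on a ball in $L^2_1$. This is a delicate point, since forms in $L^2_1$ need not be bounded. Lemma \ref{lem:estimate} evaluates $S$ only on $C^1$-small forms.
\end{enumerate}
\end{remark}

\subsection{Smooth and formal obstructions}

\begin{definition}
We say that $\alpha\in T_L$ is \emph{smoothly unobstructed} if $F(v(t))=0$ for some smooth family of 1-forms $v(t)=t\alpha+O(t^2)$. We say that it is \emph{formally unobstructed} if some series $v(t)=t\alpha+t^2v_2+\cdots\in\Om^1(L)[[t]]$ solves $F(v(t))=0$ to all orders in $t$.
\end{definition}

\begin{corollary}[{\cite[Corollary 4.13]{LS}}]\label{cor:formal}
Each of the following conditions on $\alpha\in T_L$ implies the others.
\begin{enumerate}
\item $\alpha$ is smoothly unobstructed.
\item $\alpha$ is formally unobstructed.
\item $\tau(a(t))=0$ for some formal series $a(t)=t\alpha+\cdots\in T_L[[t]]$.
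\item $\tau(a(t))=0$ for some smooth curve $a(t)=t\alpha+O(t^2)$ in $U$.
\end{enumerate}
They hold for every $\alpha\in T_L$ if and only if $\tau\equiv0$.
\end{corollary}

\begin{proof}
Taylor expansion shows that (1) implies (2). Assume (2), and let $v^n(t)$ be the truncation of $v(t)$ at order $n$. Then $F(v^n(t))$ is $t^{n+1}$ times a smooth family of forms, so $\|S(v^n(t))\|=O(t^{n+1})$ by \eqref{eq:bianchi}. Lemma \ref{lem:estimate} gives $\tau(\pi v^n(t))=O(t^{n+1})$ for every $n$, which is (3) with $a(t)=\pi v(t)$.

By Artin's theorem \cite[Theorem 1.2]{Artin1968}, a formal solution without constant term of a finite system of convergent real power series equations agrees to any prescribed order with a convergent solution. So (3) implies (4). Taking $v(t)=u_{a(t)}$ shows that (4) implies (1).

If $\tau\equiv0$, then (4) holds for all $\alpha$. Otherwise let $\tau_m$ be the lowest nonzero homogeneous term of $\tau$. Then $\tau(t\alpha+\cdots)=t^m\tau_m(\alpha)+\cdots$, so (3) fails whenever $\tau_m(\alpha)\ne0$.
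\end{proof}

\section{Appendix. Linear elliptic theory and H\"older spaces}

Here we state the three standard facts used above. Throughout, $0<\gamma<1$, and all bundles are Euclidean vector bundles over a closed Riemannian manifold. The first fact combines the Fredholm alternative with G\aa rding's inequality.

\begin{proposition}[{see \cite[Appendix]{Besse1987}, \cite[Chapter 6]{Morrey1966}}]\label{prop:linear}
Let $B$ be a first order linear differential operator with smooth coefficients such that $B^*B$ has the principal symbol of the Laplacian. Then $\ker B=\ker B^*B$ is finite dimensional and consists of smooth sections. If $\pi$ is the $L^2$-orthogonal projection onto this kernel, then $B^*B+\pi:C^{2,\gamma}\to C^{0,\gamma}$ is an isomorphism, and there is $c>0$ such that $\|w\|_1\le c\|Bw\|$ for all $w$ of class $C^1$ with $\pi w=0$.
\end{proposition}

\begin{proposition}[{\cite{DN1955}, \cite{MN1957}}]\label{prop:reg}
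Let $u$ be a locally $C^{2,\gamma}$ solution, on an open subset of $\R^n$, of a linear system
\[
\sum a^{ij}\p_i\p_ju+\sum b^i\p_iu+b^0u=h,
\]
where the square matrix $\sum a^{ij}\xi_i\xi_j$ is invertible for all real $\xi\ne0$. If the coefficients and $h$ are locally $C^{k,\gamma}$, then $u$ is locally $C^{k+2,\gamma}$. If they are real analytic, then so is $u$.
\end{proposition}

\begin{proposition}[{see \cite[\S 11]{Palais1968}}]\label{prop:comp}
Let $s$ be a $C^\infty$ fiber preserving map from an open subset $W$ of a vector bundle to another vector bundle. Then $\sigma\mapsto s\circ\sigma$ is a $C^\infty$-map from the $C^{1,\gamma}$-sections with values in $W$ to the $C^{1,\gamma}$-sections of the second bundle. Its differential at $\sigma$ is given pointwise by the fiber derivative of $s$ along $\sigma$.
\end{proposition}

\end{document}
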